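\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{Main}{Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\Pa}{\mathfrak P}
\newcommand{\Zl}{\widetilde{\mathfrak Z}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\core}{\mathsf c}
\newcommand{\Ul}{\mathbf U_q(\mathbf L\g)}
\newcommand{\Uli}{\mathbf U^{\Z}_q(\mathbf L\g)}
\newcommand{\Htop}{H_{\operatorname{top}}}
\DeclareMathOperator{\Hom}{Hom}
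\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vin}{in}
\DeclareMathOperator{\vout}{out}

\begin{document}
\title[Tensor product varieties]{A short proof of Nakajima's tensor product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima attached to dominant weights $\bw^1,\dots,\bw^N$ of a symmetric Kac--Moody algebra a lagrangian subvariety $\Zl$ of a quiver variety. He proved that its top homology, its set of irreducible components and, in type $ADE$, its equivariant $K$-group are the tensor products of the corresponding objects for the single weights. We give a short proof of all three statements. The crystal is identified by comparing lengths of strings. The two module structures are identified by one computation of leading terms, which also yields the canonical isomorphism that Nakajima conjectured for homology.
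\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a symmetric Kac--Moody algebra and $\bw$ a dominant weight. The quiver variety $\M(\bw)$ contains a lagrangian subvariety $\La(\bw)$, from which three objects are built.
\begin{enumerate}
\item The top homology $\Htop(\La(\bw),\Q)$ is the simple $\g$-module $V(\bw)$ \cite{N98}.
\item The set $\Irr\La(\bw)$ of irreducible components is the highest weight crystal $\B(\bw)$ \cite{KS,Sa}.
\item In type $ADE$, the equivariant $K$-group $K^T(\La(\bw))$ is a module over the integral quantum loop algebra $\Uli$ and over the representation ring $R$ of a torus $T$. It is the universal standard module $M(\bw)$ \cite{N01a}.
\end{enumerate}
For a decomposition $\bw=\bw^1+\dots+\bw^N$, Nakajima \cite{N01b} defined a larger lagrangian subvariety $\Zl\subset\M(\bw)$, recalled in \S\ref{sec:var}, and proved the following.

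\begin{Main}
\textup{(1)} $\Htop(\Zl,\Q)\cong V(\bw^1)\otimes\dots\otimes V(\bw^N)$ as $\g$-modules.

\textup{(2)} $\Irr\Zl\cong\B(\bw^1)\otimes\dots\otimes\B(\bw^N)$ as crystals.

\textup{(3)} In type $ADE$, $K^T(\Zl)\cong M(\bw^1)\otimes_R\dots\otimes_RM(\bw^N)$ as modules over $\Uli\otimes_{\Z[q,q^{-1}]}R$.
\end{Main}

We give a simpler proof. It takes as known the theory of a single $\La(\bw)$, and quotes no result of \cite{N01b}. There are three points.

For (2) we never compute a Kashiwara operator. A long exact sequence shows that the geometric string through a component is at least as long as the string predicted by the tensor product rule. The two lengths have the same average, so they are equal, and this determines the crystal. This replaces the study of generic subspaces and the case analysis in \cite[\S4]{N01b}, and the reduction to $\mathfrak{sl}_2$ by which Malkin \cite{Ma} obtained (2) independently in type $ADE$.

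For (1) and (3) we filter $\Zl$ and compute the leading terms of the Hecke operators. One cancellation of Euler classes shows both that the bottom step of the filtration has the expected action of the raising operators, and that it generates the module. In \cite[\S\S5--6]{N01b} these facts need a transversality lemma and a second run of the generation arguments of \cite{N98,N01a}.

The isomorphisms then follow formally. In homology we use Frobenius reciprocity. In $K$-theory we use that a simple module has no singular vector below its top weight. Lowest weight vectors, $l$-weight decompositions and the braid group action on the modules, all used in \cite{N01b}, are not needed.

The abstract isomorphism in (1) already has a short proof by characters in \cite{N01b}. Our argument gives more, namely the canonical isomorphism proved there for $N=2$ in type $ADE$ and conjectured for all $\g$ \cite[Conjecture 5.6]{N01b}. This conjecture is known by the stable envelopes of Maulik--Okounkov \cite{MO} (see also \cite{N13}), and by characteristic cycles of Lusztig's sheaves \cite{FL}. We need neither theory.

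Several ideas are borrowed. The geometry of \S\ref{sec:var}, the deduction of Corollary~\ref{cor:crystal} from Joseph's theorem, and the plan of proving (3) by comparing two lattices in one simple module are Nakajima's. The Euler class computation is the leading part of one made by Varagnolo--Vasserot \cite[proof of Theorem 7.4]{VV}, who go on to use the $R$-matrix. Lemma~\ref{lem:frob} is a form of the classical description of tensor product multiplicities in \cite{PRV}. The combinatorial model of the crystal in \cite[\S8]{N01b} is a separate result, which we do not treat.

\section{Preliminaries (I) -- algebraic part}

The simple roots and coroots are $\alpha_k$, $h_k$ ($k\in I$). We write $\wt_k=\langle h_k,\wt\rangle$.

\subsection{Crystals}
For each $k$, a normal crystal is a disjoint union of finite $k$-strings. On a string of length $n$ the function $\wt_k=\varphi_k-\varepsilon_k$ takes the values $n,n-2,\dots,-n$, and $\varepsilon_k+\varphi_k=n$. The crystal is determined by $\wt$ and these partitions. In Kashiwara's tensor product, $\tilde e_k$ and $\tilde f_k$ act on one of the two factors, and
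\begin{equation}\label{eq:rule}
\varepsilon_k(b_1\otimes b_2)=\max\bigl(\varepsilon_k(b_1),\ \varepsilon_k(b_2)-\wt_k(b_1)\bigr).
\end{equation}

\begin{Lemma}\label{lem:rigid}
Let $\B_1$, $\B_2$ be normal crystals. Suppose that $\B_1\times\B_2$ carries a normal crystal structure with $\wt(b_1,b_2)=\wt b_1+\wt b_2$, and that for each $k$
\begin{enumerate}
\item[(a)] $\varepsilon_k(b_1,b_2)\ge\varepsilon_k(b_1)$ and $\varphi_k(b_1,b_2)\ge\varphi_k(b_2)$;
\item[(b)] every $k$-string lies in a product of two $k$-strings.
\end{enumerate}
Then this crystal is $\B_1\otimes\B_2$.
\end{Lemma}

\begin{proof}
Fix $k$-strings $S_1$, $S_2$ of lengths $n_1$, $n_2$. Both structures partition $S_1\times S_2$ into strings. The lengths can be read off from $\wt_k$, so in both cases they are $n_1+n_2,\ n_1+n_2-2,\dots,|n_1-n_2|$, each occurring once. Let $\ell(b)$ and $\ell^\otimes(b)$ be the lengths of the two strings through $b$. These functions have the same sum over $S_1\times S_2$. Since the length is $2\varepsilon_k+\wt_k$, (a) and \eqref{eq:rule} give $\ell\ge\ell^\otimes$. Hence $\ell=\ell^\otimes$. In both structures the strings are the level sets of this function.
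\end{proof}

\subsection{Frobenius reciprocity}
For modules over a Hopf algebra with antipode $S$, the identity $ua\otimes m=\sum u_{(1)}(a\otimes S(u_{(2)})m)$ shows that
\begin{equation}\label{eq:hopf}
\text{if $a$ generates $M^1$, then $a\otimes M^2$ generates $M^1\otimes M^2$.}
\end{equation}

\begin{Lemma}\label{lem:frob}
Let $M$, $E$ be integrable $\g$-modules. Let $\theta\colon M\to E$ be a linear map which commutes with all $e_k$ and raises weights by a dominant weight $\bw$. Then there is a unique homomorphism $V(\bw)\otimes M\to E$ sending $b_\bw\otimes m$ to $\theta(m)$, where $b_\bw$ is the highest weight vector.
\end{Lemma}

\begin{proof}
In the $\g$-module $\Hom_\Q(M,E)$ the vector $\theta$ has weight $\bw$ and is killed by all $e_k$. Fix $k$. The module $M$ is a sum of finite dimensional modules $M'$ over the $k$th copy of $\mathfrak{sl}_2$, and each $\Hom(M',E)$ is locally finite over it. Hence $f_k^{\langle h_k,\bw\rangle+1}\theta=0$. These are the defining relations of $V(\bw)$ \cite[10.4]{Kac}. So $b_\bw\mapsto\theta$ extends to a homomorphism $V(\bw)\to\Hom_\Q(M,E)$, and we take its adjoint. Uniqueness follows from \eqref{eq:hopf}.
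\end{proof}

\subsection{Quantum loop algebra}
In type $ADE$, let $\Ul$ be the quantum loop algebra, with Drinfeld generators $e_{k,r}$, $f_{k,r}$, $q^h$, $\psi_k^\pm(z)$. Let $\Uli$ be the $\Z[q,q^{-1}]$-subalgebra generated by the $q^h$ and the divided powers $e_{k,r}^{(n)}$, $f_{k,r}^{(n)}$. Through the Drinfeld--Beck isomorphism \cite{Be}, both are Hopf algebras for the Drinfeld--Jimbo comultiplication, which we normalize as in \cite{N01b}. We need only one property of it. If $a$ is killed by all $e_{k,r}$, then
\begin{equation}\label{eq:copr}
e_{k,r}(a\otimes m)=a\otimes e_{k,r}m,\qquad
\psi_k^\pm(z)(a\otimes m)=\psi_k^\pm(z)a\otimes\psi_k^\pm(z)m.
\end{equation}
This is due to Damiani \cite{Da}. See also \cite[Theorem 2.6]{HJ}, where the factors are in the opposite order.

\section{Preliminaries (II) -- geometric part}

\subsection{Quiver varieties}
We recall some facts from \cite{N94,N98,Lu}. Let $H$ be the set of oriented edges of the Dynkin graph of $\g$, and let $\bar h$ be the reverse of $h\in H$. For $I$-graded complex vector spaces put
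\[
\Hom_I(V,V')=\bigoplus_{k}\Hom(V_k,V'_k),\qquad
\Hom_H(V,V')=\bigoplus_{h}\Hom(V_{\vout(h)},V'_{\vin(h)}).
\]
Let $\bv=\sum(\dim V_k)\alpha_k$ and $\dim W_k=\langle h_k,\bw\rangle$. A triple
\[
x=(B,i,j)\in\Hom_H(V,V)\oplus\Hom_I(W,V)\oplus\Hom_I(V,W)
\]
defines for each $k$ a sequence
\[
C_k(x)\colon\quad V_k\xrightarrow{\ \sigma_k\ }\bigoplus_{\vin(h)=k}V_{\vout(h)}\oplus W_k\xrightarrow{\ \tau_k\ }V_k .
\]
Here $\sigma_k=\bigoplus B_{\bar h}\oplus j_k$ and $\tau_k=\sum\epsilon(h)B_h+i_k$, for fixed signs $\epsilon(\bar h)=-\epsilon(h)$. The triple is \emph{stable} if $\Ker j$ contains no nonzero $B$-invariant graded subspace. The quiver variety $\M(\bv,\bw)$ consists of the stable triples with all $\tau_k\sigma_k=0$, modulo $G_V=\prod GL(V_k)$. It is smooth and symplectic of dimension $(\bv,2\bw-\bv)$. Put $\M(\bw)=\bigsqcup_\bv\M(\bv,\bw)$. The variety $\M(0,\bw)$ is a point, denoted $[0]$.

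There is a projective morphism $\pi$ from $\M(\bv,\bw)$ to an affine quotient $\M_0(\bv,\bw)$. These quotients form an increasing family as $\bv$ grows, and we regard $\pi$ as a map to their union. The fiber $\La(\bw)=\pi^{-1}(0)$ is lagrangian. It consists of the points with $i=0$ and $B$ nilpotent.

By stability $\sigma_k$ is injective. Put
\[
\varepsilon_k(x)=\dim V_k/\Ima\tau_k,\qquad \varphi_k(x)=\dim\Ker\tau_k/\Ima\sigma_k ,
\]
so that $\varphi_k(x)-\varepsilon_k(x)=\langle h_k,\bw-\bv\rangle$. Write $x'\subset_kx$ if $x'$ is the restriction of $x$ to a $B$-invariant graded subspace $V'\supset\Ima i$ which differs from $V$ at most at $k$. Then $\pi(x')=\pi(x)$. The smallest such $x'$ has $V'_k=\Ima\tau_k$; call it $\core_k(x)$. Since the source of $\tau_k$ does not involve $V_k$,
\begin{equation}\label{eq:core}
x'\subset_kx\quad\Longrightarrow\quad\core_k(x')=\core_k(x).
\end{equation}
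The map $\core_k$ makes $\{\varepsilon_k=n\}\subset\M(\bv+n\alpha_k,\bw)$ a Grassmann bundle over the open set $\{\varepsilon_k=0\}\subset\M(\bv,\bw)$. Its fiber consists of the $n$-planes in a space of dimension $\langle h_k,\bw-\bv\rangle$, and has dimension $\frac12(\dim\M(\bv+n\alpha_k,\bw)-\dim\M(\bv,\bw))$ \cite[\S4]{N98}.

Call a closed subvariety $Y\subset\M(\bw)$ \emph{admissible} if $Y=\pi^{-1}(\pi(Y))$ and each $Y(\bv)=Y\cap\M(\bv,\bw)$ has pure dimension $\frac12\dim\M(\bv,\bw)$. Then $\Irr Y$ is a normal crystal, as follows. A component of $Y(\bv)$ has weight $\bw-\bv$, and $\varepsilon_k$, $\varphi_k$ are the generic values of the functions above. If $\varepsilon_k(X)=0$, the $k$-string starting at $X$ consists of the closures of
\[
\{x\mid\varepsilon_k(x)=n,\ \core_k(x)\in X\},\qquad 0\le n\le\wt_k(X).
\]
By the Grassmann bundle description, these closures are components of $Y$, and each component occurs exactly once.

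\subsection{Hecke correspondences}
The group $G_W$ acts on $\M(\bw)$ by $(B,ig^{-1},gj)$, preserving the symplectic form. In type $ADE$, let $T$ be the product of a maximal torus of $G_W$ and the group $\C^*$ which scales $B,i,j$. Let $q$ be the standard character of $\C^*$, let $R=R(T)$, and let $\fR$ be the fraction field of $R$. A subscript $\fR$ denotes extension of scalars. For a $T$-stable summand $W'$ of $W$, we use the same $T$ on the quiver variety of $W'$.

The Hecke correspondence
\[
\Pa_k=\{(x',x)\mid x'\subset_kx,\ \dim V/V'=1\}\subset\M(\bw)\times\M(\bw)
\]
is smooth, and its projections $\eta'(x',x)=x'$ and $\eta(x',x)=x$ are proper. Regard $V$, $W$ as tautological bundles, and put
\begin{multline*}
\chi(x,y)=q\Hom_H(V_x,V_y)+q\Hom_I(W_x,V_y)\\
+q\Hom_I(V_x,W_y)-(1+q^2)\Hom_I(V_x,V_y).
\end{multline*}
This class is biadditive, and its rank is symmetric in $x,y$. The tangent bundles have the classes
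\begin{equation}\label{eq:tangent}
T_x\M(\bw)=\chi(x,x),\qquad T_{(x',x)}\Pa_k=\chi(x,x')-1.
\end{equation}
See \cite[\S\S3,5]{N98} or \cite[4.5]{VV}; the second formula is stated there in the equivalent form that the normal bundle of $\Pa_k$ is $\chi(x',x)-q^2$. For general $\g$ we use \eqref{eq:tangent} only $G_W$-equivariantly, with $q=1$.

\subsection{Homology and $K$-theory}
Let $Y$ be admissible, and $T$-stable when we use $K$-theory. Let $\cL=q^{-1}V/V'$, a line bundle on $\Pa_k$. In type $ADE$, if $K^T(Y)$ is torsion free over $R$, then $\Uli$ acts on it \cite[9.4.1, 12.2.1]{N01a}. The action is compatible with inclusions of such $Y$, the summand $K^T(Y(\bv))$ has weight $\bw-\bv$, and
\begin{equation}\label{eq:ops}
e_{k,r}a=\eta'_*(\kappa_k^+\cL^r\,\eta^*a),\qquad f_{k,r}a=\eta_*(\kappa_k^-\cL^r\,\eta'^*a).
\end{equation}
Pull-backs are taken with supports. Of the twists we need only their shape \cite[9.3.2]{N01a} (compare \cite[(6.2)]{VV}):
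\begin{equation}\label{eq:twist}
\kappa_k^\pm=(-1)^{n_0}q^{n_1}\cL^{n_2}\prod_l(\det V_l)^{a_l}(\det W_l)^{b_l},
\end{equation}
where $a_l,b_l$ are constants and $n_0,n_1,n_2$ are affine linear functions of $(\dim V,\dim W)$.

For any $\g$, the same formulas, with $q$ and all line bundles replaced by $1$, define operators $e_k$, $f_k$ on the top Borel--Moore homology $\Htop(Y)=\Q\Irr Y$. They make it an integrable $\g$-module, and $\Htop(\La(\bw))=V(\bw)$ with highest weight vector $[0]$ \cite[\S\S9--10]{N98}. (For the signs see \cite{FL}.)

In type $ADE$ we use the following properties of $M(\bw)=K^T(\La(\bw))$ from \cite{N01a}.
\begin{enumerate}
\item[(K1)] $M(\bw)$ is free of finite rank over $R$, and its intersection pairing with $K^T(\M(\bw))$ is perfect. The variety $\La(\bw)$ has a finite filtration by closed $T$-stable subvarieties, whose successive differences are equivariant affine bundles over smooth projective varieties $C$ with $[\mathcal O_{\mathrm{diagonal}}]=\sum a_\nu\boxtimes b_\nu$ in $K^T(C\times C)$ (\S7).
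\item[(K2)] $M(\bw)$ is generated by $[0]$ over $R$ and the $f_{k,r}^{(n)}$. The eigenvalue of $\psi_k^\pm(z)$ on $[0]$ is multiplicative in $W$ (12.3.2, 13.3.1).
\item[(K3)] $M(\bw)_\fR$ is simple. (By 14.1.2 the specialization at a generic point of $T$ is simple; apply Burnside's theorem.)
\end{enumerate}

\begin{Lemma}\label{lem:kunneth}
For any quasi-projective $T$-variety $X$, the external product $M(\bw)\otimes_RK^T(X)\to K^T(\La(\bw)\times X)$ is bijective.
\end{Lemma}

\begin{proof}
For $b\in K^T(\M(\bw))$, the map $\gamma\mapsto\pr_{X*}(b\otimes\gamma)$ sends $a\boxtimes y$ to $\langle b,a\rangle y$. Dual bases therefore give a left inverse. For $C$ as in (K1), every $\gamma\in K^T(C\times X)$ equals $\sum a_\nu\boxtimes\pr_{X*}(b_\nu\otimes\gamma)$. Surjectivity passes from $C$ to an affine bundle over $C$ by the Thom isomorphism. It then passes to $\La(\bw)$ by the right exact sequence of a closed subvariety and its complement.
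\end{proof}

\section{The variety $\Zl$}\label{sec:var}

Fix a decomposition $W=W^1\oplus\dots\oplus W^N$ corresponding to $\bw=\sum\bw^p$, and stable under $T$ in type $ADE$. Choose integers $m_1<\dots<m_N$ and put $\lambda_N(t)=\bigoplus t^{m_p}\id_{W^p}$. Direct sums of stable triples are stable. The tensor product variety is
\[
\Zl=\Bigl\{x\in\M(\bw)\Bigm|\lim_{t\to0}\lambda_N(t)x=x^1\oplus\dots\oplus x^N\text{ for some }x^p\in\La(\bw^p)\Bigr\}.
\]
Put $W^{>p}=W^{p+1}\oplus\dots\oplus W^N$. For $x=(B,i,j)$ put
\begin{equation}\label{eq:filtration}
V^{>p}=\{v\in V\mid jB_{h_n}\cdots B_{h_1}v\in W^{>p}\text{ for all paths of length }n\ge0\}.
\end{equation}
This is the largest $B$-invariant graded subspace of $j^{-1}(W^{>p})$. We have $V^{>0}=V$, and $V^{>N}=0$ by stability.

\begin{Lemma}\label{lem:limit}
The limit of $\lambda_N(t)x$ as $t\to0$ exists if and only if $i(W^{>p})\subset V^{>p}$ for all $p$. It is then $x^1\oplus\dots\oplus x^N$, where $x^p$ is the triple induced on $V^{>p-1}/V^{>p}$ and $W^{>p-1}/W^{>p}=W^p$.
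\end{Lemma}

\begin{proof}
The block $W^p\to W^{p'}$ of $jB_{h_n}\cdots B_{h_1}i$ is a regular function on $\M(\bw)$ of weight $m_{p'}-m_p$. If the limit exists, the blocks with $p'<p$ vanish, which is the stated condition. Conversely, assume the condition. Each $x^p$ is stable by the maximality of $V^{>p}$. Split the filtration of $V$, and let $g(t)\in G_V$ act by $t^{m_p}$ on the $p$th summand. Then $g(t)\lambda_N(t)x$ tends to $\bigoplus x^p$.
\end{proof}

A direct sum lies in $\La(\bw)$ if and only if its summands lie in the $\La(\bw^p)$. As $\pi$ is projective, the lemma gives
\begin{equation}\label{eq:null}
\Zl=\pi^{-1}\bigl\{y\bigm|\lim_{t\to0}\lambda_N(t)y=0\bigr\}.
\end{equation}
The set in braces is the zero set of the homogeneous functions of nonpositive weight which vanish at $0$. So $\Zl$ is closed, contains $\La(\bw)$, and equals $\pi^{-1}(\pi(\Zl))$. For $N=1$ it is $\La(\bw)$.

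We argue by induction on $N$, merging the last $N-1$ summands. \emph{From now on $W^2$, $\bw^2$, $V^2$ stand for $W^{>1}$, $\bw-\bw^1$, $V^{>1}$, and $Y\subset\M(\bw^2)$ is the tensor product variety of these $N-1$ summands.} Put $\lambda(t)=\id_{W^1}\oplus\,t\id_{W^2}$. Let $F$ be its fixed locus, and $A$ the set of points having a limit as $t\to0$.

By Lemma~\ref{lem:limit}, $A$ is closed, and the direct sum maps $\M(\bw^1)\times\M(\bw^2)$ onto $F$. This map is an isomorphism: its inverse is obtained by splitting the bundle $V|_F$ into its parts of weight $0$ and $1$. Write $\gr x=(x^1,x^2)$ for the limit of $x\in A$. Thus $x^2$ is the restriction of $x$ to $V^2$, and $x^1$ is the quotient. The subspaces $V^{>p}$ with $p\ge1$ can be computed inside $x^2$, so
\[
\Zl=\gr^{-1}(\La(\bw^1)\times Y).
\]

Let $d(x)=\dim V/V^2$. Subscripts $d$ and $\le d$ on $A$, $F$, $\Zl$ refer to the value of this function. By \eqref{eq:filtration} it is the rank of a map of vector bundles. Hence $A_{\le d}$ and $\Zl_{\le d}$ are closed, and $\gr$ is a morphism on $A_d$. By \eqref{eq:tangent} the normal bundle of $F$ is $\cN^+\oplus\cN^-$, where
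\[
\cN^+=\chi(x^1,x^2),\qquad\cN^-=\chi(x^2,x^1)
\]
have equal ranks and $\lambda$-weights $1$ and $-1$. By Bia{\l}ynicki-Birula's theorem \cite{BB}, $\gr\colon A_d\to F_d$ is a bundle of affine spaces modeled on $\cN^+$. Since $\lambda$ has the single weight $1$ on the fibers, it is a vector bundle, equivariant for $T$.

\begin{Proposition}\label{prop:irr}
The variety $\Zl$ is admissible and lagrangian. Sending $(X^1,X^2)$ to the closure $X^1\circ X^2$ of $\gr^{-1}(X^1\times X^2)$ is a bijection $\Irr\La(\bw^1)\times\Irr Y\to\Irr\Zl$, under which weights add.
\end{Proposition}

\begin{proof}
By induction $\La(\bw^1)\times Y$ is lagrangian in $F$. Each $\Zl_d$ is a vector bundle over its part in $F_d$, of rank half the codimension of $F$. So every $\Zl_d$ has pure half dimension, which gives the bijection. The symplectic form is $\lambda$-invariant, so its restriction to $A_d$ is pulled back from $F_d$. Hence $\Zl$ is isotropic.
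\end{proof}

Finally, let $x\in\Zl$ and $x'\subset_kx$. Then \eqref{eq:filtration} gives $V'^2=V'\cap V^2$. Therefore
\begin{equation}\label{eq:sub}
x'^1\subset_kx^1,\qquad x'^2\subset_kx^2,\qquad 0\le d(x)-d(x')\le\dim V/V'.
\end{equation}

\section{Crystal structure}

\begin{Theorem}\label{thm:crystal}
The map $X^1\otimes X^2\mapsto X^1\circ X^2$ is an isomorphism of crystals $\Irr\La(\bw^1)\otimes\Irr Y\to\Irr\Zl$.
\end{Theorem}

\begin{proof}
We check the conditions of Lemma~\ref{lem:rigid}. Let $X=X^1\circ X^2$. For $p=1,2$, the map $x\mapsto x^p$ is a dominant rational map $X\dashrightarrow X^p$.

(a) For $x\in\Zl$ there is an exact sequence of complexes
\[
0\to C_k(x^2)\to C_k(x)\to C_k(x^1)\to0,
\]
which we place in degrees $-1,0,1$. Since $H^{-1}(C_k(x^1))=0$, the map $H^0(C_k(x^2))\to H^0(C_k(x))$ is injective. The map $H^1(C_k(x))\to H^1(C_k(x^1))$ is surjective. So $\varphi_k(x)\ge\varphi_k(x^2)$ and $\varepsilon_k(x)\ge\varepsilon_k(x^1)$. Now take $x$ generic in $X$.

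(b) Let $\core_k(X)$ be the top of the $k$-string through $X$. By the definition of the strings, $\core_k$ is a dominant rational map $X\dashrightarrow\core_k(X)$. By \eqref{eq:sub} and \eqref{eq:core},
\[
\core_k\bigl(\core_k(x)^p\bigr)=\core_k(x^p).
\]
As rational maps on $X$, the two sides dominate $\core_k(\core_k(X)^p)$ and $\core_k(X^p)$ respectively. So these components coincide. This says that $X^p$ and $\core_k(X)^p$ lie on the same string.
\end{proof}

\begin{Corollary}\label{cor:crystal}
$\Irr\La(\bw)\cong\B(\bw)$, and part \textup{(2)} of the Theorem holds.
\end{Corollary}

\begin{proof}
At a point of $\La(\bw)$ with $V\ne0$, some $\tau_k$ is not surjective, because $i=0$ and $B$ is nilpotent. So $\Irr\La(\bw)$ is generated from $[0]$ by the $\tilde f_k$. It is a union of strings of $\Irr\Zl$. Theorem~\ref{thm:crystal} with $N=2$ then shows that $[0]\otimes[0]$ generates a copy of $\Irr\La(\bw^1+\bw^2)$ in $\Irr\La(\bw^1)\otimes\Irr\La(\bw^2)$. The crystals $\B(\bw)$ are the only family of normal highest weight crystals with this property \cite[6.4.21]{Jo}. Part (2) follows by induction on $N$.
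\end{proof}

\section{Leading terms of the Hecke operators}

We treat two cases together. Either $\cH=K^T$ and $\g$ is of type $ADE$, or $\cH=\Htop$ and $\g$ is arbitrary. In the second case we read $R$ as $\Q$, replace $q$ and the line bundles in \eqref{eq:ops}, \eqref{eq:twist} by $1$, and ignore the index $r$. Put
\[
E=\cH(\Zl),\qquad E_d=\cH(\Zl_{\le d}),\qquad M^1=\cH(\La(\bw^1)),\qquad M^2=\cH(Y).
\]
Let $M^1_d\subset M^1$ be the part with $\dim V=d$. Restriction to $\Zl_d$, the Thom isomorphism and Lemma~\ref{lem:kunneth} define a map $\rho_d\colon E_d\to M^1_d\otimes_RM^2$.

\begin{Lemma}\label{lem:exact}
The sequence $0\to E_{d-1}\to E_d\xrightarrow{\rho_d}M^1_d\otimes M^2\to0$ is exact. The modules $E$ and $E/E_d$ are free, and the weight spaces of $E$ and $M^1\otimes M^2$ have the same finite ranks.
\end{Lemma}

\begin{proof}
In homology this is Proposition~\ref{prop:irr}. In $K$-theory the sequence is always right exact, and by induction on $N$ and $d$ we may assume that $M^2$ and $E_{d-1}$ are free. The localization theorem \cite{Th} says that $K^T(X^T)_\fR\to K^T(X)_\fR$ is bijective for any $T$-variety $X$. The fixed locus of $\Zl_{\le d-1}$ is open and closed in that of $\Zl_{\le d}$. So the first map is injective over $\fR$, and hence injective.
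\end{proof}

\begin{Proposition}\label{prop:lead}
\textup{(1)} We have $f_{k,r}E_d\subset E_{d+1}$. The induced map
\[
M^1_d\otimes\cH(Y(\bv^2))\to M^1_{d+1}\otimes\cH(Y(\bv^2))
\]
is $f_{k,r+s}\otimes D$, for an integer $s$ and an automorphism $D$ which depend on $k$ and $\bv^2$, but not on $d$ or $r$.

\textup{(2)} We have $e_{k,r}E_0\subset E_0$. Under $\rho_0\colon E_0\cong M^2$ this operator becomes $u_ke_{k,r+s_k}$, where $u_k\in R^\times$ and $s_k\in\Z$ depend only on $k$.
\end{Proposition}

\begin{proof}
The inclusions follow from \eqref{eq:sub}. We check the formulas after localization, which loses nothing since all the modules are free. In $K$-theory we extend scalars to $\fR$ and put $\eu(\mathcal E)=\sum(-1)^n\Lambda^n\mathcal E^*$. In homology we regard top cycles as $\lambda$-equivariant classes, extend scalars from $H^*_{\C^*}(\mathrm{pt})$ to its fraction field, and let $\eu$ be the equivariant Euler class. In both cases the Euler class of the normal bundle to a $\lambda$-fixed locus is invertible.

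Let $\iota\colon F\to\M(\bw)$ be the inclusion, and put
\[
\rho(a)=\eu(\cN^-)^{-1}\iota^*a .
\]
Let $a\in E_d$. Then $\rho(a)$ vanishes on $F_{d'}$ for $d'>d$. Near $F_d$, the class $a$ is the direct image of $\gr^*\rho_d(a)$ from $A_d$, and the normal bundle of $A_d$ restricts to $\cN^-$ on $F_d$. So $\rho(a)=\rho_d(a)$ on $F_d$.

Let $\cN_\Pa$ be the normal bundle of the fixed locus $\Pa_k^\lambda$ in $\Pa_k$. Write $\cN^\pm_x$ and $\cN^\pm_{x'}$ for the pull-backs of $\cN^\pm$ by the restrictions $\eta_\lambda$ and $\eta'_\lambda$ of the two projections. The localization formula for the proper map $\eta$ \cite[5.11]{CG}, \cite{EG} reads
\[
\eu(\cN^+\oplus\cN^-)^{-1}\iota^*\eta_*\gamma=\eta_{\lambda*}\bigl(\eu(\cN_\Pa)^{-1}\gamma|_{\Pa_k^\lambda}\bigr).
\]
With $\gamma=\kappa_k^-\cL^r\eta'^*a$ it gives
\begin{equation}\label{eq:loc}
\rho(f_{k,r}a)=\eta_{\lambda*}\Bigl(\frac{\eu(\cN^+_x)\,\eu(\cN^-_{x'})}{\eu(\cN_\Pa)}\,\kappa_k^-\cL^r\,\eta_\lambda'^*\rho(a)\Bigr).
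\end{equation}
The same formula holds for $e_{k,r}$, with $\kappa_k^+$ and with $x$, $x'$ exchanged.

The locus $\Pa_k^\lambda$ is the disjoint union of $\Pa^1=\Pa_k(\bw^1)\times\M(\bw^2)$, where $x'^2=x^2$, and $\Pa^2=\M(\bw^1)\times\Pa_k(\bw^2)$, where $x'^1=x^1$. By \eqref{eq:tangent},
\[
\cN_\Pa=\chi(x^1,x'^2)+\chi(x^2,x'^1)=
\begin{cases}
\cN^+_x+\cN^-_{x'}&\text{on }\Pa^1,\\
\cN^+_{x'}+\cN^-_x&\text{on }\Pa^2.
\end{cases}
\]
So the fraction in \eqref{eq:loc} is $1$ on $\Pa^1$, and its analogue for $e_{k,r}$ is $1$ on $\Pa^2$.

(1) Let $a\in E_d$, and restrict \eqref{eq:loc} to $F_{d+1}$. The part $\Pa^2$ contributes nothing, since there $x'\in F_{d+1}$, where $\rho(a)$ vanishes. On $\Pa^1$, \eqref{eq:twist} shows that $\kappa_k^-$ is the twist for $\bw^1$ times $\cL^sD$. Here $s$ is a linear function of $(\dim V^2,\dim W^2)$, and $D$ is, up to sign, a line bundle on $\M(\bv^2,\bw^2)$. Thus we obtain $(f_{k,r+s}\otimes D)\rho_d(a)$.

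(2) Let $a\in E_0$. Then $\rho(a)$ is supported on $F_0$, and over $x\in F_0$ only $\Pa^2$ occurs. As $V^1=0$ there, \eqref{eq:twist} shows that $\kappa_k^+$ is the twist for $\bw^2$ times $u_k\cL^{s_k}$, with $u_k$ and $s_k$ determined by $k$ and $W^1$.
\end{proof}

\begin{Corollary}\label{cor:theta}
There is an $R$-linear bijection $\theta\colon M^2\to E_0$ which sends $[0]$ to $[0]$, raises weights by $\bw^1$ and commutes with all $e_{k,r}$. Its image generates $E$ under the $f_{k,r}^{(n)}$.
\end{Corollary}

\begin{proof}
Let $D_0$ be multiplication by $\prod_lu_l^{-\dim V_l}\det(q^{-1}V_l)^{-s_l}$ on $M^2$. On $\Pa_k(\bw^2)$, the value of this class at $x$ is $u_k^{-1}\cL^{-s_k}$ times its value at $x'$. Hence $u_ke_{k,r+s_k}D_0=D_0e_{k,r}$, and we take $\theta=\rho_0^{-1}D_0$.

Since $E/E_d$ and $M^1_d\otimes M^2$ are free, Proposition~\ref{prop:lead}(1) implies that $f_{k,r}^{(n)}$ maps $E_{d-n}$ into $E_d$ and induces $f_{k,r+s}^{(n)}\otimes D^n$. The module $M^1$ is generated from $[0]$ by these divided powers, and $D$ is invertible. So for $d>0$
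\[
E_d=E_{d-1}+\sum_{k,r}\sum_{n\ge1}f_{k,r}^{(n)}E_{d-n},
\]
and we conclude by induction on $d$.
\end{proof}

\section{$\g$-module structure}

\begin{Theorem}\label{thm:hom}
There is a unique isomorphism of $\g$-modules
\[
V(\bw^1)\otimes\Htop(Y)\to\Htop(\Zl)
\]
sending $[0]\otimes m$ to $\theta(m)$ for all $m$.
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:frob} gives a unique homomorphism with this property. It is surjective by Corollary~\ref{cor:theta}, and hence bijective by the equality of dimensions in Lemma~\ref{lem:exact}.
\end{proof}

Part (1) of the Theorem follows by induction on $N$. If the sign in $e_k$ does not involve $W$, as in \cite{N01b}, then $u_k=1$ and $\theta$ is the Thom isomorphism $X\mapsto[0]\circ X$. For $N=2$, Theorem~\ref{thm:hom} is then \cite[Conjecture 5.6]{N01b}.

\section{$\Ul$-module structure}

Now let $\g$ be of type $ADE$, and put $U=\Uli\otimes_{\Z[q,q^{-1}]}R$.

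\begin{Theorem}\label{thm:K}
There is a unique isomorphism of $U$-modules
\[
M(\bw^1)\otimes_RK^T(Y)\to K^T(\Zl)
\]
sending $[0]\otimes[0]$ to $[0]$.
\end{Theorem}

\begin{proof}
The $T$-fixed points of $\Zl$ lie in $\La(\bw)$. So $E_\fR=M(\bw)_\fR$ by the localization theorem, and this module is simple by (K3). By \eqref{eq:copr} and (K2), the vector $[0]\otimes[0]\in(M^1\otimes M^2)_\fR$ is killed by all $e_{k,r}$ and has the same eigenvalues under $\psi_k^\pm(z)$ as $[0]\in E_\fR$. The submodule it generates therefore maps onto $E_\fR$. Since the dimensions agree by Lemma~\ref{lem:exact}, we obtain an isomorphism
\[
\Phi\colon(M^1\otimes M^2)_\fR\to E_\fR,\qquad[0]\otimes[0]\mapsto[0].
\]
It is unique by simplicity. It remains to show that $\Phi(M^1\otimes M^2)=E$.

A vector of $E_\fR$ of weight $\mu\ne\bw$ which is killed by all $e_{k,r}$ is zero. Indeed, by the triangular decomposition, the submodule it generates has only weights $\le\mu$, and so is proper.

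Consider the map $\delta(m)=\Phi([0]\otimes m)-\theta(m)$ on $M^2$. It raises weights by $\bw^1$ and vanishes on the top weight space $R[0]$. It commutes with all $e_{k,r}$, by \eqref{eq:copr} and Corollary~\ref{cor:theta}. If $\delta\ne0$, choose $m$ of maximal weight with $\delta(m)\ne0$. Then $\delta(m)$ has weight different from $\bw$ and is killed by all $e_{k,r}$, a contradiction. So $\delta=0$. Now (K2), \eqref{eq:hopf} and Corollary~\ref{cor:theta} give
\[
\Phi(M^1\otimes M^2)=U\cdot\Phi([0]\otimes M^2)=U\cdot\theta(M^2)=E.\qedhere
\]
\end{proof}

Part (3) of the Theorem follows by induction on $N$.

\end{document}
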